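\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem*{Stheorem}{Structural Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SZ}{\mathrm{S}\Z}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{A Short Proof that $\cS_5$-Contractible Multigraphs\\ Are Strongly $\Z_5$-Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multigraph is strongly $\Z_5$-connected if its orientations realize, as outdegree minus indegree, every assignment of residues modulo $5$ to the vertices that sums to zero.

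Cranston, Li, Su, Wang, and Wei proved that a planar multigraph has this property provided that each quotient on $t$ vertices has at least $5t-8$ edges and is not one of six small graphs. We give a short proof of their theorem, with no reducible configurations, discharging, or computer check. We pad a minimal dense subgraph with a fractional complete graph, apply a rounding lemma for packings of spanning trees, and use parity to discard the padding.

The proof does not need planarity, and it works for every odd modulus.
\end{abstract}

\section{Introduction}

All graphs here are finite and loopless, and they may have parallel edges. The letter $q$ always denotes an odd integer with $q\ge3$.

\subsection{Circular Flows and Antisymmetric Flows}

The \emph{net outdegree} of a vertex in an oriented graph is its outdegree minus its indegree. Jaeger~\cite{J88} noted that a graph has a circular $(2+\frac1k)$-flow exactly when some orientation makes every net outdegree divisible by $2k+1$. Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ13} found such an orientation in every $6k$-edge-connected graph. For planar graphs and $k=2$, the required connectivity was lowered from $12$ to $10$ by Dvo\v{r}\'ak and Postle~\cite{DP17}, in dual form, and by Cranston and Li~\cite{CL20}.

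A $\Z_5$-flow of a directed graph is \emph{antisymmetric} if its set of values contains no element together with its negative. Esperet, de Joannis de Verclos, Le, and Thomass\'e~\cite{EJLT18} showed that $12$-edge-connectivity guarantees such a flow. Both antisymmetric $\Z_5$-flows and circular $\frac52$-flows exist whenever the net outdegrees can be prescribed freely modulo $5$.

\subsection{Group Connectivity and Additive Bases}

\begin{definition}
A \emph{$\Z_q$-boundary} of $G$ is a map $\beta\colon V(G)\to\Z_q$ whose values sum to $0$. A \emph{$\beta$-orientation} gives each vertex $v$ net outdegree $\beta(v)$ modulo $q$. If a $\beta$-orientation exists for each $\Z_q$-boundary $\beta$, then $G$ is \emph{strongly $\Z_q$-connected}, written $G\in\SZ_q$.
\end{definition}

For a prime $q$, the graph version of the Additive Base Conjecture~\cite{JLPT92} asserts that $q$ edge-disjoint spanning trees force $G\in\SZ_q$. Cranston, Li, Su, Wang, and Wei settled the planar case for $q=5$.

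\begin{theorem}[\cite{CLSWW26}]\label{thm:trees}
If a planar graph $G$ has five edge-disjoint spanning trees, in particular if $G$ is $10$-edge-connected, then $G\in\SZ_5$.
\end{theorem}

Jafari~\cite{Jaf26} later proved the graph version in full, for all odd $q$, using a method of Alon, Buci\'c, and Davies~\cite{ABD26}. Naserasr~\cite{Nas26} reproved the key step with electrical networks. However, the main theorem of~\cite{CLSWW26} is stronger than Theorem~\ref{thm:trees}, and Jafari's theorem does not contain it: it also covers graphs that have up to three edges too few to hold five spanning trees. That stronger statement is our subject.

\subsection{Vertex Partitions and the Structural Theorem}

Write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\mu(G)$ for the largest number of edges joining two vertices. For $X\subseteq V(G)$, let $d(X)=d_G(X)$ count the edges between $X$ and its complement $X^c$. Given a partition $\cP$ of $V(G)$ into at least two nonempty parts, the \emph{quotient} $G/\cP$ is obtained by shrinking each part to a vertex and discarding loops.

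The graph $aH$ has $a$ parallel copies of each edge of $H$, and $T_{a,b,c}$ is the triangle with multiplicities $a,b,c$. Two further graphs arise from $K_4$. In $W_1$, the three edges at one vertex are tripled and the others are single. In $W_2$, one edge is tripled, the opposite edge is single, and the other four are doubled. Put
\[
\cN_5:=\{2K_2,\ 3K_2,\ T_{1,3,3},\ T_{2,2,3},\ W_1,\ W_2\}.
\]

\begin{definition}[\cite{CLSWW26}]\label{def:S5}
A connected graph $G$ with $v(G)\ge2$ is \emph{$\cS_5$-contractible} if every quotient $Q$ of $G$ satisfies $e(Q)\ge5v(Q)-8$ and $Q\notin\cN_5$.
\end{definition}

In~\cite{CLSWW26} the inequality is written as $w(G)\ge0$, where $w(G)$ is the minimum of $2e(G/\cP)-10|\cP|+16$ over all $\cP$. The following is the main theorem of that paper, with its hypothesis of planarity removed.

\begin{Mtheorem}
If $G$ is $\cS_5$-contractible, then $G\in\SZ_5$.
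\end{Mtheorem}

To our knowledge, the only earlier proof of the planar case is the original one. It uses gap lemmas, a series of forbidden configurations, and discharging, and it settles the graphs on four vertices by computer or by a separate note~\cite{LSWW26}. We deduce the Main Theorem from a single statement about edge counts, valid for every $q$.

\begin{definition}\label{def:dense}
The \emph{deficiency} of a graph $H$ is $\df(H):=q(v(H)-1)-e(H)$. We call $H$ \emph{$q$-exceptional} if $v(H)=4$, $\mu(H)\le q-2$, all degrees are odd, and $d(X)=2q-2$ whenever $|X|=2$. We call $H$ \emph{$q$-dense} if it is not $q$-exceptional, $v(H)\ge2$, and
\[
\df(H)\le\min\{v(H)-1,\,3\}.
\]
\end{definition}

\begin{Stheorem}
Every $q$-dense graph has a strongly $\Z_q$-connected induced subgraph with at least two vertices.
\end{Stheorem}

Here is the idea. A minimal $q$-dense graph on $n$ vertices lacks at most three edges for a packing of $q$ spanning trees. We spread the missing edges evenly over all $\binom n2$ pairs of vertices, and round. When $n\ge5$, no cut receives more than $\frac{15}{8}$ of the added weight, while by parity an error smaller than $2$ is no error at all. The only borderline case is $n=4$, and it produces the exceptional graphs.

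Several ingredients come from earlier work. The Rounding Lemma (Lemma~\ref{lem:round}) is due to Jafari, and the proof we include follows Naserasr. Jafari~\cite{Jaf26} also combined it with parity in a minimal subgraph, and so proved the Structural Theorem for $q=3$; at deficiency $3$ his proof needs a perturbation argument and further local reductions. The conditions that define $q$-exceptional graphs were found by Li, Su, Wang, and Wei~\cite{LSWW26}. What is new here is the padding, which treats all moduli and all orders in one way. We use without proof only three classical results, Theorems~\ref{thm:hakimi}, \ref{thm:NWT}, and~\ref{thm:matrix}.

\section{Preliminaries}

For $y\in\R^V$ and $X\subseteq V$, we write $y(X):=\sum_{v\in X}y(v)$. If $H$ is an induced subgraph of $G$, then $G/H$ is obtained by shrinking $V(H)$ to one vertex and discarding loops. Note that in a graph $H$ on four vertices, the three cuts with two vertices on each side have total size $2e(H)$. Hence a $q$-exceptional graph has $3q-3$ edges and deficiency $3$.

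\subsection{Contraction and Parity}

The first lemma is standard; see~\cite{L08}.

\begin{lemma}\label{lem:contract}
Let $H$ be an induced subgraph of $G$. If $H$ and $G/H$ lie in $\SZ_q$, then so does $G$.
\end{lemma}

\begin{proof}
Let $\beta$ be a $\Z_q$-boundary of $G$. Summing $\beta$ over $V(H)$ gives a boundary of $G/H$, and we orient the edges outside $H$ to realize it. The vertices outside $H$ are now correct. The amounts still needed at the vertices of $H$ sum to $0$ in $\Z_q$, so an orientation of $H$ supplies them.
\end{proof}

\begin{theorem}[Hakimi~\cite{H65}]\label{thm:hakimi}
Let $H$ be a graph on $V$, and let $y\in\Z^V$ satisfy $y(V)=0$ and $y(v)\equiv d(v)\pmod2$ for all $v$. Some orientation of $H$ has net outdegrees $y$ if and only if $y(X)\le d(X)$ for all $X\subseteq V$.
\end{theorem}

Given a $\Z_q$-boundary $\beta$ of $H$, a \emph{target} is a vector $y\in\Z^V$ with $y(V)=0$ such that
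\[
y(v)\equiv\beta(v)\pmod q\qquad\text{and}\qquad y(v)\equiv d(v)\pmod 2\qquad\text{for all }v\in V.
\]
Since $q$ is odd, these congruences prescribe each $y(v)$ modulo $2q$. Any integer solution of them has sum divisible by $2q$, and subtracting this sum from one coordinate gives a target. So a target $b$ exists, and the targets are exactly the vectors $b+2qz$ with $z\in\Z^V$ and $z(V)=0$.

\begin{lemma}\label{lem:parity}
Every target $y$ satisfies $y(X)\equiv d(X)\pmod2$ for all $X\subseteq V$. If $H$ has no $\beta$-orientation, then for every target $y$ there is a set $X$ with $y(X)\ge d(X)+2$.
\end{lemma}

\begin{proof}
We have $y(X)\equiv\sum_{v\in X}d(v)\equiv d(X)\pmod 2$. An orientation with net outdegrees $y$ would be a $\beta$-orientation. If there is none, then Theorem~\ref{thm:hakimi} gives a set $X$ with $y(X)>d(X)$, and the difference is even.
\end{proof}

\subsection{Spanning Trees and Rounding}

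\begin{theorem}[Nash-Williams~\cite{N61}, Tutte~\cite{T61}]\label{thm:NWT}
A graph $F$ has $k$ edge-disjoint spanning trees if and only if $e(Q)\ge k(v(Q)-1)$ for every quotient $Q$ of $F$.
\end{theorem}

Let $F=(V,E)$ be a connected graph with $|V|\ge2$, and let $U$ be $V$ with one vertex removed. For each edge $e$, order its ends $u,v$ arbitrarily, and let $a_e\in\Z^U$ be the restriction of $\mathbf 1_u-\mathbf 1_v$ to $U$. For positive weights $c=(c_e)_{e\in E}$, the \emph{reduced Laplacian} is $L(c):=\sum_e c_e\,a_ea_e\tr$.

\begin{theorem}[Matrix-Tree Theorem~\cite{K47}]\label{thm:matrix}
We have $\det L(c)=\sum_T\prod_{e\in T}c_e$, where $T$ runs over the spanning trees of $F$.
\end{theorem}

In particular, the positive semidefinite matrix $L(c)$ is positive definite.

The next lemma is a form of Jafari's approximation bound~\cite{Jaf26}. Our proof is that of Naserasr~\cite[Section~3]{Nas26}, written in terms of $L(c)$. The weights are chosen as for maximum-entropy spanning tree distributions~\cite{AGMOS17}.

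\begin{lemma}[Rounding Lemma]\label{lem:round}
Suppose that $F$ has $k\ge1$ edge-disjoint spanning trees. For each $x\in\R^V$ with $x(V)=0$, there is $z\in\Z^V$ with $z(V)=0$ such that
\[
|x(X)+z(X)|\le\frac{d_F(X)}{2k}\qquad\text{for all }X\subseteq V.
\]
\end{lemma}

\begin{proof}
Fix $\theta>1/k$. For $c\in(0,1]^E$, put $\pi(c):=\prod_{e\in E}c_e$ and $\Phi(c):=\det L(c)/\pi(c)^\theta$. By Theorem~\ref{thm:matrix}, $\det L(c)\ge\prod_{e\in T}c_e$ for each of the $k$ disjoint trees $T$. Multiplying these inequalities gives $(\det L(c))^k\ge\pi(c)$. Thus $\Phi(c)\ge\pi(c)^{1/k-\theta}$, which tends to infinity as $\min_e c_e\to0$. Hence $\Phi$ attains its minimum on $(0,1]^E$. Fix a minimizer $c$, and let $L:=L(c)$. Each coordinate $c_e$ is free to decrease, so by Jacobi's formula for the derivative of a determinant,
\begin{equation}\label{eq:weights}
0\ge\frac{\partial\log\Phi}{\partial c_e}=a_e\tr L^{-1}a_e-\frac{\theta}{c_e}.
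\end{equation}

Now choose $p\in x|_U+\Z^U$ minimizing the positive definite form $p\tr L^{-1}p$. Comparing $p$ with $p+a_e$ and $p-a_e$ yields $2|a_e\tr L^{-1}p|\le a_e\tr L^{-1}a_e$. So by~\eqref{eq:weights}, the numbers $f_e:=c_e\,a_e\tr L^{-1}p$ satisfy $|f_e|\le\theta/2$. Moreover,
\[
\sum_e f_e\,a_e=LL^{-1}p=p.
\]
For $X\subseteq U$, the sum $a_e(X)$ is $\pm1$ if $e$ joins $X$ to $X^c$, and is $0$ otherwise. Therefore $|p(X)|\le\theta\,d_F(X)/2$. Extend $p$ to $V$ so that $p(V)=0$. Taking complements, we get the same bound for all $X\subseteq V$. Also, $z:=p-x$ is integral and $z(V)=0$.

Finally, for $\theta\le2$ the bounds on singletons confine $z$ to a fixed finite set. So a single $z$ works for values of $\theta$ arbitrarily close to $1/k$, and this $z$ is as required.
\end{proof}

\subsection{\texorpdfstring{$\cS_5$}{S5}-Contractible Graphs}

\begin{proposition}\label{prop:S5}
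Every quotient $Q$ of an $\cS_5$-contractible graph $G$ is $5$-dense.
\end{proposition}

\begin{proof}
With $q=5$, the inequality in Definition~\ref{def:S5} says that $\df(Q)\le3$. This suffices when $v(Q)\ge5$.

If $v(Q)=2$, then $e(Q)\ge2$ and $Q\notin\{2K_2,3K_2\}$, so $e(Q)\ge4$, as needed. Thus $G$ is $4$-edge-connected, and all its quotients have minimum degree at least $4$.

If $v(Q)=3$, then $e(Q)\ge7$. Equality would give $\mu(Q)\le7-4=3$, and hence $Q\in\{T_{1,3,3},T_{2,2,3}\}$. So $e(Q)\ge8$, as needed.

If $v(Q)=4$, suppose that $Q$ is $5$-exceptional. Each of the three perfect matchings of $K_4$ carries $12-8=4$ edges of $Q$, with multiplicities $\{2,2\}$ or $\{1,3\}$. Since the degrees are odd, an odd number of matchings have type $\{1,3\}$. If there is one, then $Q=W_2$. If there are three, then the tripled edges meet pairwise, so they form a star or a triangle. A star gives $Q=W_1$, and a triangle leaves a vertex of degree $3$. Each outcome is impossible.
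\end{proof}

\section{Proof of the Main Theorem}

Assuming the Structural Theorem, which is proved in Section~\ref{sec:structural}, we obtain a version of the Main Theorem for each odd modulus.

\begin{theorem}\label{thm:general}
If every quotient of a graph $G$ is $q$-dense, then $G\in\SZ_q$.
\end{theorem}

\begin{proof}
We use induction on $v(G)$, the case $v(G)=1$ being trivial. If $v(G)\ge2$, then $G$ is a quotient of itself, so it is $q$-dense. The Structural Theorem gives an induced subgraph $H\in\SZ_q$ with $v(H)\ge2$. Each quotient of $G/H$ is a quotient of $G$, so $G/H\in\SZ_q$ by induction. Now apply Lemma~\ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Combine Proposition~\ref{prop:S5} with Theorem~\ref{thm:general} for $q=5$.
\end{proof}

Theorem~\ref{thm:trees} follows as well. If $G$ has five edge-disjoint spanning trees or is $10$-edge-connected, then every quotient has deficiency at most $0$ for $q=5$, and so is $5$-dense.

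\section{Proof of the Structural Theorem}\label{sec:structural}

Among the $q$-dense induced subgraphs of the given graph, choose $H$ with the fewest vertices. We show that $H\in\SZ_q$. Suppose not, and fix a $\Z_q$-boundary $\beta$ for which $H$ has no $\beta$-orientation. Let $b$ be a target for $\beta$, and put
\[
V:=V(H),\qquad n:=|V|,\qquad N:=\binom n2,\qquad r:=\max\{\df(H),0\}.
\]
Thus $r\le\min\{n-1,3\}$. Below, $d(X)$ means $d_H(X)$.

\subsection{Basic Properties and the Padding Lemma}

If $X\subsetneq V$ and $|X|\ge2$, then $H[X]$ is not $q$-dense. As $q$-exceptional graphs have deficiency $3$, it follows that for every $X\subsetneq V$,
\begin{equation}\label{eq:sparse}
\df(H[X])\ge2\ \text{ if }|X|=2,\qquad\qquad\df(H[X])\ge3\ \text{ if }|X|\ge3.
\end{equation}
This leaves room to put the $r$ missing edges almost anywhere. We describe a fractional placement of them by a graph $R$, each edge of which counts for $1/N$.

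\begin{lemma}[Padding Lemma]\label{lem:pad}
Let $R$ be a graph on $V$ with $e(R)=rN$ and $\mu(R)\le2N$, and let $\xi\in\R^V$ satisfy $\xi(V)=0$. Then some target $y$ satisfies
\[
y(X)\le d(X)+\frac{d_R(X)}{N}+\xi(X)\qquad\text{for all }X\subseteq V.
\]
\end{lemma}

\begin{proof}
Let $F$ be the edge-disjoint union of $NH$ and $R$. By the choice of $r$, we have $e(F)\ge qN(n-1)$. For each nonempty $X\subsetneq V$, we have $e(R[X])\le N\df(H[X])$. Indeed, both sides vanish if $|X|=1$, and otherwise this follows from~\eqref{eq:sparse}, because $\mu(R)\le2N$ and $e(R)\le3N$. Hence $e(F[X])\le qN(|X|-1)$. So a quotient of $F$ on $t$ vertices has at least
\[
qN(n-1)-qN(n-t)=qN(t-1)
\]
edges. By Theorem~\ref{thm:NWT}, $F$ has $qN$ edge-disjoint spanning trees.

Apply the Rounding Lemma to $x:=(b-\xi)/(2q)$, and let $y:=b+2qz$. Then $y$ is a target, and
\[
y(X)-\xi(X)=2q\bigl(x(X)+z(X)\bigr)\le\frac{d_F(X)}{N}=d(X)+\frac{d_R(X)}{N}.\qedhere
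\]
\end{proof}

\subsection{Choosing the Padding}

We first pad uniformly.

\begin{lemma}\label{lem:four}
We have $n=4$ and $r=3$.
\end{lemma}

\begin{proof}
Apply the Padding Lemma with $R=rK_n$ and $\xi=0$; this is allowed since $r\le n-1\le N$. The resulting target $y$ satisfies
\[
y(X)-d(X)\le\frac{r\,|X|\,(n-|X|)}{\binom n2}\le\frac{rn}{2(n-1)}\qquad\text{for all }X\subseteq V.
\]
By Lemma~\ref{lem:parity}, the right side must be at least $2$. But if $n\le3$, then it is at most $\frac n2\le\frac32$. If $n\ge5$, then it is at most $\frac{15}{8}$. And if $n=4$ and $r\le2$, then it is at most $\frac43$.
\end{proof}

Now $N=6$ and $e(H)=3q-3$. We tilt the padding so that only one set can violate Hakimi's condition.

\begin{lemma}\label{lem:pairs}
Every $A\subseteq V$ with $|A|=2$ satisfies $b(A)\equiv d(A)+2\pmod{2q}$.
\end{lemma}

\begin{proof}
In $R$, give multiplicity $4$ to the four pairs between $A$ and $A^c$, and multiplicity $1$ to the other two pairs. Then $e(R)=18=rN$. Let $\xi$ equal $\frac25$ on $A$ and $-\frac25$ on $A^c$, and take the target $y$ given by the Padding Lemma. The sets $X$ other than $\emptyset$ and $V$ are of four kinds.
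\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcccc}
\toprule
 & |X|\text{ odd} & |X|=2,\ X\notin\{A,A^c\} & X=A^c & X=A\\
\midrule
d_R(X) & 9 & 10 & 16 & 16\\
\xi(X) & \pm\frac25 & 0 & -\frac45 & \frac45\\
\text{upper bound on }y(X)-d(X) & \frac{19}{10} & \frac53 & \frac{28}{15} & \frac{52}{15}\\
\bottomrule
\end{array}
\]
The first three bounds are less than $2$, and the last is less than $4$. So Lemma~\ref{lem:parity} forces $y(A)=d(A)+2$. Finally, $y\equiv b\pmod{2q}$ in each coordinate.
\end{proof}

To finish, we show that $H$ is $q$-exceptional. By~\eqref{eq:sparse}, we have $\mu(H)\le q-2$.

Let $|A|=2$. Adding the congruences of Lemma~\ref{lem:pairs} for $A$ and $A^c$ gives $d(A)\equiv-2\pmod q$. Also $d(A)\ge e(H)-2\mu(H)\ge q+1$, so $d(A)\ge2q-2$. The three cuts of this kind have total size $2e(H)=6q-6$. Hence each has size exactly $2q-2$.

Lemma~\ref{lem:pairs} now says that $b(u)+b(v)\equiv0\pmod{2q}$ for all distinct $u,v\in V$. So the four entries of $b$ are congruent to each other modulo $2q$, and their common residue is $0$ or $q$. If it were $0$, then the zero vector would be a target, contrary to Lemma~\ref{lem:parity}. So it is $q$, and $d(v)\equiv b(v)\equiv1\pmod2$ for every $v$.

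Thus $H$ is $q$-exceptional, although it was chosen to be $q$-dense. This contradiction proves the Structural Theorem.\qed

\end{document}
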